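\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\pf}{\noindent\emph{Proof:} }

\newcommand{\IC}{\mathbb C}\newcommand{\IR}{\mathbb R}
\newcommand{\fg}{\mathfrak g}\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fz}{\mathfrak z}
\newcommand{\fb}{\mathfrak b}
\newcommand{\CU}{\mathcal U}\newcommand{\CZ}{\mathcal Z}
\newcommand{\CV}{\mathcal V}\newcommand{\CF}{\mathcal F}
\newcommand{\CS}{\mathcal S}\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}\newcommand{\CD}{\mathcal D}
\newcommand{\CT}{\mathcal T}\newcommand{\CQ}{\mathcal Q}
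\newcommand{\CG}{\mathcal G}\newcommand{\CN}{\mathcal N}
\newcommand{\la}{\lambda}\newcommand{\bw}{\bar w}
\newcommand{\Ad}{\operatorname{Ad}}\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Sym}{\operatorname{Sym}}\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\title{\bf On parabolic Whittaker functions\\ for arbitrary flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove a Givental-type integral formula for Whittaker functions attached to
any parabolic subgroup $P$ of any semisimple group $G$. No variable is
specialized and the contour is real. Oblezin's formula for the specialized
Grassmannian function is recovered. Using Chow's mirror theorem we identify the
associated Toda D-module with the equivariant quantum D-module of
$G^\vee/P^\vee$, which gives a conjecture of Gerasimov, Lebedev and Oblezin in
all types. We also show that the specialized integrals, for all $P$ at once,
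are the boundary values of the normalized classical Whittaker function.
\end{abstract}

\section*{Introduction}

The quantum differential equations of a complete flag variety are those of a
quantum Toda lattice \cite{Gi,Ki}, and in type $A$ Givental solved them by a
stationary phase integral. In \cite{GKLO} this integral was recognized as a
matrix element between two Whittaker vectors, written in totally positive
coordinates. That explanation was later carried over to classical groups
\cite{GLO1} and to all semisimple groups \cite{R2,La,Chh}.

For partial flag varieties the geometric half of this picture is now known.
Mirror integrals were proposed in \cite{BCFKvS} for $GL_N$ and by Rietsch
\cite{R1} in general. After the results of \cite{MR} for Grassmannians and of
\cite{LT} for minuscule varieties, Chow proved that Rietsch's Gauss--Manin
system is always the quantum D-module \cite{C1}, and that the positive cycle
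corresponds to the Gamma class \cite{C2}.

Much less is known about the representation-theoretic half. Gerasimov, Lebedev
and Oblezin \cite{GLO2} defined parabolic Whittaker functions and Toda lattices
for Grassmannians. They conjectured that such matrix elements describe the
equivariant Gromov--Witten invariants of every $GL_N/P$. Oblezin found a
Mellin--Barnes integral \cite{O1} and a Givental-type integral
\cite[Theorem 1.1]{O2} for them. The latter theorem requires that $G=GL_N$,
that $P$ be maximal, and that all variables but one be zero. For other
parabolic subgroups the matrix element realization is still described as an
expectation in \cite{GLO3}. A different link between $J$-functions and
Whittaker vectors, through Verma modules and finite $W$-algebras, is developed
in \cite{Br,BFFR}.

Our main result, Theorem 1.1, removes all three restrictions. It applies to a
new model, in which the unspecialized function is an integral of dimension
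$\dim G/P$, and also to a family of models whose defining equations are
satisfied by the vectors of \cite{GLO2} and \cite{O2}. Theorem 1.2 shows that
the specialized parabolic Whittaker functions, taken over all modules and all
Whittaker vectors, are exactly the scalar solutions of the quantum differential
equations of $G^\vee/P^\vee$. For the particular function of \cite{O2} these
equations already follow from \cite{O2} and \cite{LT}. Theorem 1.3 is an
application of the unspecialized formula. It says that the ratio
$\Psi_\la/\Psi_0$ of classical Whittaker functions extends continuously to
$(-\infty,+\infty]^{\operatorname{rank}G}$, and that its restrictions to the
faces are the corresponding ratios of parabolic Whittaker functions. This is a
quantum counterpart of the cell decomposition of the totally nonnegative
Peterson variety \cite{R3}.

As in \cite{GKLO,O2}, the method rests on total positivity, here in the form
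given by Berenstein, Kazhdan and Zelevinsky \cite{BZ,BK}. Integration of a
Whittaker vector along a small Bruhat cell is borrowed from the theory of Bessel
functions of representations. Lemma 5.1 extends a result of Chhaibi
\cite[Corollary 7.2]{Chh}, who treated limits in the direction $\rho^\vee$.
Theorem 1.2 depends on \cite{C1}; Theorems 1.1 and 1.3 do not.

Section 1 contains the definitions and statements. Section 2 studies the
positive cell and the Whittaker vectors. The three theorems are proved in
Sections 3, 4 and 5.

\section{The $G/P$-Whittaker functions}

Let $G$ be a simply connected complex semisimple group with Chevalley
generators $e_i,f_i$ ($i\in I$), opposite Borel subgroups $B=TU$ and $B_-=TU_-$,
simple roots $\alpha_i$ and fundamental weights $\varpi_i$. Put
$\varpi_{i^*}=-w_0\varpi_i$, $x_i(a)=e^{ae_i}$, $y_i(a)=e^{af_i}$ and
\[
 \bar s_i=x_i(-1)y_i(1)x_i(-1),\qquad
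 x_{-i}(c)=y_i(c)\,\alpha_i^\vee(c^{-1})=x_i(c^{-1})\,\bar s_i\,x_i(c).
\]
Reduced words define lifts $\bar\sigma$ of all $\sigma\in W$. Let $\chi_i$ be the
additive character of $U$ with $\chi_i(x_j(a))=\delta_{ij}a$, and let
$\chi=\sum_i\chi_i$. We use the same letter for a character of a unipotent group,
of its Lie algebra and of the enveloping algebra. Let $\gamma:B_-\to T$ be the
projection and $T_{>0}=\exp\ft_\IR$. For $b\in U_-T_{>0}$ and $\mu\in\ft^*$ we
write $b^\mu=\gamma(b)^\mu$. The semigroup generated by $T_{>0}$ and all
$x_i(a),y_i(a)$ with $a\ge0$ is $G_{\ge0}$. We put $U_{\ge0}=U\cap G_{\ge0}$ and
denote its interior in $U(\IR)$ by $U_{>0}$. Integrals are taken over real points,
with Haar measures normalized by a Chevalley basis. The parameter $\hbar$ of
\cite{O2} is set to $1$.

Fix $J\subset I$. Let $P=MU_P^+\supset B$ be the parabolic subgroup whose Levi
factor $M$ has simple roots $\alpha_j$, $j\in J$, and let $U_P^-$ be the opposite
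radical. Write $U_M=U\cap M$, $B_M^-=B_-\cap M$, $\rho=\rho_M+\rho_P$ and
$w=w_0^Mw_0$. The length of $w$ is $\ell=\dim G/P$. Conjugation by $\bw^{-1}$
takes the Chevalley generators indexed by $J$ to those indexed by $J^*$. The groups
\[
 N_+=U=U_P^+U_M,\qquad N_-=\bw U\bw^{-1}=U_MU_P^-
\]
carry the characters $\chi_+=\chi$ and $\chi_-(x)=\chi(\bw^{-1}x\bw)$, which agree
on $U_M$. Let $\fz$ be the centre of $\fm$, let $Z=\exp\fz_\IR$, and let
$\CS=B_M^-\cap G_{\ge0}$. The functions $q_i=t^{\alpha_i}$, $i\notin J$, are
coordinates on $Z$.

Split $J=J_1\sqcup J_2$ into two unions of connected components, possibly empty.
Let $M_1,M_2$ be the corresponding commuting semisimple subgroups of $M$.

\begin{de}
Let $\CV$ be a $\CU(\fg)$-module with infinitesimal character $\la\in\ft^*$. We
call $\psi_L\in\CV^*$ and $\psi_R\in\CV$ a pair of $G/P$-Whittaker vectors if
\begin{equation}\label{weq}
 \psi_L\circ X=\chi_+(X)\,\psi_L\quad(X\in\fu_P^+\oplus\fu_{M_2}),\qquad
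 X\psi_R=\chi_-(X)\,\psi_R\quad(X\in\fu_P^-\oplus\fu_{M_1}).
\end{equation}
The associated $G/P$-Whittaker function is
$\Psi(g)=g^{-\rho_P}\langle\psi_L,\pi(g)\psi_R\rangle$, $g\in\CS$. Its restriction
to $Z$ is the specialized function.
\end{de}

As usual, the notation presupposes that the action can be integrated. In an
abstract module we take this to mean that we are given functionals
$\Lambda_g=\langle\psi_L,\pi(g)\,\cdot\,\rangle$, smooth in $g$, with
$\Lambda_1=\psi_L$ and
\begin{equation}\label{rules}
 \partial_Y\Lambda_g=\Lambda_g\circ Y,\qquad
 \Lambda_g\circ\Ad_g^{-1}X=\chi_+(X)\,\Lambda_g\quad(X\in\fu_P^+\oplus\fu_{M_2}).
\end{equation}
Here $\partial_Y$ is the left-invariant derivative along $Y\in\fb_M^-$, extended
by continuity to the boundary of $\CS$. For the specialized function we require
this only for $g\in Z$ and $Y\in\fz$.

For Grassmannians, the vectors of \cite{O2} satisfy \eqref{weq} with one block of
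$M$ in each $J_k$, and those of \cite{GLO2} satisfy it with $J_2=J$. To see this,
order the basis as $N,\dots,m+1,1,\dots,m$ in the first case and as $N,\dots,1$ in
the second, rescale it, and choose the free sign $\epsilon$ of those papers
suitably.

\begin{rem}\rm
In \cite{GLO2,O2} the number of variables is reduced to the rank by a decomposition
$\fg=(\fu_P^+\rtimes\mathfrak s_+)\oplus\mathfrak h\oplus(\fu_P^-\rtimes\mathfrak s_-)$.
Here $\mathfrak s_\pm\subset\fm$ stabilizes $\chi_\pm|_{\fu_P^\pm}$,
$\mathfrak h\supset\fz$, and $\dim\mathfrak h=\operatorname{rank}\fg$. In general no
such decomposition exists. For $\mathfrak{gl}_5$ with blocks $(1,3,1)$ both
stabilizers consist of upper triangular matrices, so $\dim\mathfrak h\ge3+3>5$. This
is why we work on all of $\CS$.
\end{rem}

\subsection{Stationary phase integral in all variables}

Choose a reduced word $(i_1,\dots,i_\ell)$ for $w$. For $c\in\IR_{>0}^\ell$ put
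\[
 b=b(c)=x_{-i_1}(c_1)\cdots x_{-i_\ell}(c_\ell),\qquad
 \omega=\prod_{k=1}^\ell\frac{dc_k}{c_k}.
\]
By Lemma 2.1 below there is a unique factorization
\begin{equation}\label{fact}
 b\,\bw^{-1}=v_+\,n\,v_-,\qquad v_\pm\in U_P^\pm,\quad n\in U_M,
\end{equation}
and $v_+$ runs over an open set $\Gamma\subset U_P^+(\IR)$. For $g,g'\in\CS$ define
\begin{gather}
 \CF(g,g';c)=\chi_+(gv_+g^{-1})+\chi(n)+\chi_-(g'^{-1}v_-g'),\label{phase}\\
 K_\la(g,g')=\int_{\IR_{>0}^\ell}\ \prod_{k=1}^\ell
 c_k^{-\langle\la,\alpha_{i_k}^\vee\rangle}\;e^{-\CF(g,g';c)}\,\omega .\label{K}
\end{gather}
The monomial in \eqref{K} is $b^\la$. For $t\in Z$, the function $\CF(t,1;c)$ is
Rietsch's superpotential in the form of \cite{BK,LT}. Formula \eqref{minors} below
expresses $\CF$ through generalized minors.

We consider two kinds of Whittaker vectors in the principal series.

\noindent\emph{The minimal model.} Let $\CV_\la$ be the space of functions
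\[
 F(h\,\bw^{-1}x)=h^{\la-\rho}\,p(x)\,e^{\chi_-(x)},\qquad h\in U_-T_{>0},\quad x\in N_-,
\]
with $p$ a polynomial. Right derivatives make it a $\CU(\fg)$-module with
infinitesimal character $\la$. Let $\psi_R$ be the function with $p=1$, and put
\begin{equation}\label{min}
 \Lambda_g(F)=\int_{g\Gamma g^{-1}}F(vg)\,e^{-\chi_+(v)}\,dv,\qquad \psi_L=\Lambda_1 .
\end{equation}

\noindent\emph{The Gauss--Givental models.} Take any splitting $J=J_1\sqcup J_2$ and
any smooth functions $\varphi_k$ on $U_{M_k,>0}$. For $h\in U_-T_{>0}$ and
$m_k\in U_{M_k,>0}$ put
\begin{equation}\label{gg}
\begin{aligned}
 \psi_L(h\,x\,m_1^{-1})&=h^{-\la-\rho}e^{-\chi_+(x)}\varphi_1(m_1),&&x\in U_P^+U_{M_2},\\
 \psi_R(h\,\bw^{-1}x\,m_2)&=h^{\la-\rho}e^{\chi_-(x)}\varphi_2(m_2),&&x\in U_P^-U_{M_1}.
\end{aligned}
\end{equation}
These are the general solutions of \eqref{weq} on the indicated sets, when $\psi_L$
acts by integration over $B_-\backslash G$. Further equations, such as those of
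\cite{GLO2,O2}, only select particular $\varphi_k$. Following \cite{GKLO,O2}, we pair
the vectors over a totally positive cell. Let $w_k$ be the longest element of the
Weyl group of $M_k$, and define $\CC\subset U$ by $B_-\CC=B_-U_{>0}\bw_1$. Write
$g\in\CS$ as $tg_1g_2$, with $t\in Z$ and $g_k\in\CS\cap M_k$. In these models the
matrix element is, by definition,
\begin{equation}\label{pair}
 \langle\psi_L,\pi(g)\psi_R\rangle
 =\int_\CC\psi_L\bigl(\xi\,(tg_1)^{-1}\bigr)\,\psi_R(\xi g_2)\,d\xi .
\end{equation}

\begin{te}
Let $G$, $P$ and $\la\in\ft^*$ be arbitrary.

{\rm(i)} For all $g,g'\in\CS$, the phase \eqref{phase} is a Laurent polynomial in $c$
with nonnegative coefficients. The integral \eqref{K} converges absolutely and is
entire in $\la$.

{\rm(ii)} In the minimal model the integrals \eqref{min} converge, and \eqref{weq},
\eqref{rules} hold with $J_1=J$. The $G/P$-Whittaker function of this model is
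\begin{equation}\label{main}
 \Psi^P_\la(g)=g^{\la-\rho_M}\int_{\IR_{>0}^\ell}b(c)^\la\,e^{-\CF(g,1;c)}\,\omega
 \qquad\text{for all }g\in\CS .
\end{equation}

{\rm(iii)} In every Gauss--Givental model, whenever \eqref{pair} converges absolutely,
it equals
\begin{equation}\label{main2}
 \int_{U_{M_1,>0}\times U_{M_2,>0}}\varphi_1(\tilde m_1)\,\varphi_2(\tilde m_2)\,
 e^{-\chi(m_1m_2)}\,(t\tilde g_1)^{\la+\rho}\,\tilde g_2^{\,w(\la-\rho)}\,
 K_\la(t\tilde g_1,\tilde g_2)\,dm_1\,dm_2 .
\end{equation}
Here $g_1m_1=\tilde m_1\tilde g_1$ and $m_2g_2=\tilde g_2\tilde m_2$ are the Gauss
decompositions, with $\tilde m_k\in U_{M_k,>0}$ and $\tilde g_k\in\CS\cap M_k$. In
particular, if the integrals $C_k=\int\varphi_ke^{-\chi}\,dm_k$ converge absolutely,
then the specialized function is $C_1C_2\,\Psi^P_\la(t)$.
\end{te}
\pf See Section 3. $\Box$

For example, if $G=SL_3$ and $J=\{1\}$, then
\[
 \CF(ty_1(x),1;c)=\frac{q_2}{c_1}+\frac{q_2x}{c_2}+\frac{c_1}{c_2}+c_2 .
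\]
For $\Gr_{m,N}$, let $V$ be the off-diagonal block of $v_+$ and let $A,D$ be the
diagonal blocks of $g$. The first term of \eqref{phase} is then $(AVD^{-1})_{m,1}$.
So the $m(N-m)$-fold integral in \eqref{main} depends on $N$ variables, namely the
last row of $A$ and the first column of $D^{-1}$.

Now let $G=GL_N$, with the centre acting through $\la$. The Gelfand--Zetlin graph has
vertices $(i,j)$, $1\le i\le j\le N$, and arrows $(i,j)\to(i,j+1)$ and
$(i,j)\to(i+1,j)$. A block $[k,l]$ of $M$ determines a triangle
$\{k\le i\le j\le l\}$ with apex $(k,l)$. Call a vertex free if it lies in no
triangle. Let $t\in Z$ be equal to $e^{-\tau_p}$ on the $p$-th block. Put
$x_{ij}=\tau_p$ on the $p$-th triangle, and attach a real variable $x_{ij}$ to each
free vertex. Let $\Sigma_r=\sum_{j-i=N-r}x_{ij}$, so that $\Sigma_0=0$.

\begin{cor}
For every partial flag variety of $GL_N$,
\begin{equation}\label{graph}
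 \Psi^P_\la(t)=\int_{\IR^\ell}\exp\Big\{-\sum_{r=1}^N\la_r(\Sigma_r-\Sigma_{r-1})
 -\sum_{\alpha\to\beta}e^{x_\beta-x_\alpha}\Big\}\prod_{\rm free}dx_{ij},
\end{equation}
where the second sum is over the arrows each of whose ends is free or an apex.
\end{cor}
\pf See Section 5. $\Box$

These arrows form the graph of \cite{BCFKvS}. Take two blocks of sizes $m$ and $N-m$,
put $\tau_2=0$, and replace $\la$ by $-\sqrt{-1}\,\la$. Then \eqref{graph} is the
formula of \cite[Theorem 1.1]{O2}, whose variable $x_{r,i}$ is our $x_{i,\,i+N-r}$.

\subsection{Quantum $G/P$-Toda lattice and quantum cohomology}

Let $\CZ(\fg)$ and $\CZ(\fm)$ be the centres of the enveloping algebras. Write
$C\in\CZ(\fg)$ as $\sum_k a_kl_ka'_k$, with $a_k\in\CU(\fu_P^+)$, $l_k\in\CU(\fb_M^-)$
and $a_k'\in\CU(\fn_-)$. Define the Toda Hamiltonian
\[
 \CH_C=g^{-\rho_P}\circ\sum_k\chi_+(\Ad_ga_k)\,\chi_-(a'_k)\,\partial_{l_k}\circ g^{\rho_P}.
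\]

\begin{prop}
The operators $\CH_C$ commute, and $\CH_C\Psi^P_\la=C(\la)\,\Psi^P_\la$ on $\CS$.
\end{prop}

To specialize this system to $Z$, put $R=\IC[q_i:i\notin J]$ and
$\chi_q=\sum_{i\notin J}q_i\chi_i$. Let $\CN$ be the quotient of $R\otimes\CU(\fg)$ by
the right ideal generated by $X-\chi_q(X)$, $X\in\fu_P^+$, and the left ideal generated
by $X-\chi_-(X)$, $X\in\fn_-$. It carries commuting actions of $\CZ(\fg)$ and of the
connection
\[
 \nabla_H=\partial_H+H-\rho_P(H),\qquad H\in\fz,
\]
where $H$ acts by left multiplication. We shall see that $\CT=R\otimes\CZ(\fm)$ embeds
in $\CN$ and is stable under both actions. The \emph{$G/P$-Toda D-module} is
\[
 \CD_P=\CT[q^{-1}]\otimes_{\CZ(\fg)}\IC[\la].
\]

Let $G^\vee$ be the simply connected group with the dual root system, and let
$\mathcal L_i$ be the fundamental line bundles on $G^\vee/P^\vee$. The quantum
D-module is $\CQ=H^*_{T^\vee}(G^\vee/P^\vee)[q^{\pm1}]$, on which $q_i\partial_{q_i}$
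acts as $q_i\partial_{q_i}-c_1(\mathcal L_i)\star$. We identify $\la$ with the
equivariant parameter as in \cite{C1}. The $S^1$-equivariant parameter of \cite{C1} is
set to $-1$; the grading restores it.

\begin{te}
Let $G$ be simple and $P\ne G$.

{\rm(i)} There is a $\IC[\la]$-linear isomorphism of D-modules $\CD_P\to\CQ$ that
sends $1$ to $1$.

{\rm(ii)} Fix any $\la$. A function on $Z$ is a specialized $G/P$-Whittaker function,
for some splitting and some data satisfying \eqref{weq} and \eqref{rules}, if and only
if it equals $\int_{G^\vee/P^\vee}s(q)$ for a solution $s$ of the quantum differential
equations $q_i\partial_{q_i}s=-c_1(\mathcal L_i)\star s$.
\end{te}
\pf Proposition 1.1 and Theorem 1.2 are proved in Section 4. $\Box$

By \eqref{main} and \cite[Theorem 1.11]{C2}, the solution that gives $\Psi^P_\la|_Z$ is
the one defined by the equivariant Gamma class.

\subsection{Boundary values of the classical Whittaker function}

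For $P=B$, formula \eqref{main} is the integral for the classical class one Whittaker
function \cite{R2,La,Chh}:
\[
 \Psi^B_\la(h)=\int(hb)^\la e^{-f(hb)}\,\omega,\qquad
 f(u_1h\bw_0u_2)=\chi(u_1)+\chi(u_2),\qquad h\in T_{>0}.
\]
Let $b_M$, $f_M$, $\omega_M$ be the same objects for the derived group $[M,M]$. Let
$\Phi_M$ be its classical Whittaker function with $\la=0$, a positive function on
$A=T_{>0}\cap[M,M]$. We write $a\to\infty$ if $a^{\varpi_j}\to\infty$ for every
$j\in J$. No condition is imposed on the relative rates.

\begin{te}
{\rm(i)} For $t\in Z$ and $a\in A$,
\[
 \Psi^B_\la(ta)=\int e^{-f_M(g)}\,g^{\rho_M}\,\Psi^P_\la(tg)\,\omega_M,\qquad g=ab_M .
\]

{\rm(ii)} Locally uniformly in $t\in Z$ and $\la\in\ft^*$,
\[
 \Psi^P_\la(t)=\lim_{a\to\infty}\frac{\Psi^B_\la(ta)}{\Phi_M(a)} .
\]

{\rm(iii)} In the coordinates $h=\exp\sum_i\theta_i\alpha_i^\vee$, the ratio
$\Psi^B_\la/\Psi^B_0$ extends continuously to $(-\infty,+\infty]^I$. On the face where
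$\theta_j=+\infty$ exactly for $j\in J$, it equals $\Psi^P_\la(t)/\Psi^P_0(t)$, where
$t\in Z$ is determined by $t^{\varpi_i}=e^{\theta_i}$ for $i\notin J$.
\end{te}
\pf See Section 5. $\Box$

\section{Positive cells, minors, and $G/P$-Whittaker vectors}

Let $\mathsf v_j$ be a highest vector of the $j$-th fundamental representation and
$\mathsf v_j^*$ the dual weight functional. The generalized minors are
$\Delta_{\sigma\varpi_j,\tau\varpi_j}(x)=
\langle\mathsf v_j^*,\bar\sigma^{-1}x\bar\tau\,\mathsf v_j\rangle$. Let $\iota$ be the
anti-automorphism of $G$ that fixes all $x_i(a),y_i(a)$ and inverts $T$. It fixes
$\bar s_i$ and sends $x_{-i}(c)$ to $x_{-i}(c^{-1})$. We use three standard facts.

\begin{itemize}
\item[(F1)] The semigroup $G_{\ge0}$ is closed. Each of its elements has Gauss
decompositions in both orders, with factors in $G_{\ge0}$. Each $u\in U_{\ge0}$ is a
product of at most $\dim U$ factors $x_i(a)$ with $a>0$. The cell $\{b(c)\}$ does not
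depend on the reduced word \cite{Lu,BZ}.
\item[(F2)] Every generalized minor of $y_{j_1}(a_1)\cdots y_{j_r}(a_r)$ is a polynomial
in $a_1,\dots,a_r$ with nonnegative coefficients \cite[Theorem 5.8]{BZ}.
\item[(F3)] For $w=w_0$, write $b(c)=u_1\bw_0u_2$. Each of the maps $b\mapsto u_1$ and
$b\mapsto u_2$ is a bijection from the cell onto $U_{>0}$. This is the twist theorem of
\cite{BZ}; see also \cite[Section 2.3]{La}.
\end{itemize}

\begin{lem}
For any reduced word,
\[
 b(c)=x_{i_1}(p_1)\bar s_{i_1}\cdots x_{i_\ell}(p_\ell)\bar s_{i_\ell}\cdot u,\qquad
 p_k=c_k^{-1}+r_k(c_1,\dots,c_{k-1}),
\]
where $u\in U_{\ge0}$ and $r_k\ge0$ are Laurent polynomial functions of $c$.
\end{lem}
\pf Let $u\in U_{\ge0}$ be the last factor obtained after $k-1$ steps. Put $i=i_k$,
$r_k=\chi_i(u)\ge0$ and $p=c_k^{-1}+r_k$. The element $x_i(-r_k)u$ lies in
$\ker\chi_i$, which is normalized by $x_{-i}(c_k)$. Hence
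\[
 u\,x_{-i}(c_k)=x_i(p)\,\bar s_i\,u',\qquad
 u'=x_i(c_k)\,x_{-i}(c_k)^{-1}\,x_i(-r_k)\,u\,x_{-i}(c_k)\in U,
\]
and $u'$ is Laurent in $c$. Since $x_i(p)\bar s_i=x_{-i}(1/p)\,x_i(-1/p)$, the element
$x_i(-1/p)u'$ is the $U$-factor in the Gauss decomposition of
$ux_{-i}(c_k)\in G_{\ge0}$. By (F1) it lies in $U_{\ge0}$, and therefore so does $u'$.
$\Box$

For $w=w_0^Mw_0$ we have $U\cap\bw U_-\bw^{-1}=U_P^+$. So the product preceding $u$ is
$v_+\bw$, where $v_+\in U_P^+$, and the $p_k$ are polynomial coordinates on $U_P^+$ in
which $dv=\prod dp_k$. Putting $\bw u\bw^{-1}=nv_-$ gives \eqref{fact}. The map
$c\mapsto p$ is triangular. Thus it is a diffeomorphism onto an open set, and its
Jacobian matrix has a Laurent inverse. Moreover, as densities,
\begin{equation}\label{jac}
 dv_+=\prod_kc_k^{-2}\,dc_k=b^\rho\,\omega .
\end{equation}

\begin{lem}
Put $\hat g=\bw^{-1}g'\bw$. The three terms of \eqref{phase} are, in order, the three
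sums in
\begin{equation}\label{minors}
 \CF=\sum_{i\notin J}g^{\varpi_i}\Delta_{s_iw_0\varpi_{i^*},\varpi_{i^*}}(gb)
 +\sum_{j\in J^*}\Delta_{w\varpi_j,s_j\varpi_j}(b)
 +\sum_{i\notin J^*}\hat g^{-\varpi_i}\Delta_{w\varpi_i,s_i\varpi_i}(b\hat g).
\end{equation}
Each of them is a Laurent polynomial in $c$ with nonnegative coefficients. Moreover
$\CF(g,g';c)\ge\varepsilon\,\CF(1,1;c)$, where $\varepsilon$ is the least of the numbers
$1$, $g^{\alpha_i}$ $(i\notin J)$ and $\hat g^{-\alpha_i}$ $(i\notin J^*)$.
\end{lem}
\pf Let $i\notin J$. The lowest vector $\mathsf v=\bw_0\mathsf v_{i^*}$ has weight
$-\varpi_i$ and is fixed by $[M,M]$. Hence $\bw\mathsf v_{i^*}=\mathsf v$ and
$gb\,\mathsf v_{i^*}=g^{-\varpi_i}(gv_+g^{-1})\mathsf v$. For $x\in U$, the coefficient
of $e_i\mathsf v=\overline{s_iw_0}\,\mathsf v_{i^*}$ in $x\mathsf v$ is $\chi_i(x)$.
This gives the first sum.

Write $u=\hat n\hat v$, where $\hat n=\bw^{-1}n\bw$ and $\hat v=\bw^{-1}v_-\bw$. Since
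$\bw^{-1}b\in U_-u$, we have $\Delta_{w\varpi_j,s_j\varpi_j}(b)=\chi_j(u)$. For
$j\in J^*$ this is $\chi_j(\hat n)$, which gives the second sum. For $i\notin J^*$ the
element $\hat n$ fixes $\mathsf v_i^*$, so
\[
 \Delta_{w\varpi_i,s_i\varpi_i}(b\hat g)
 =\langle\mathsf v_i^*,\hat v\hat g\,\bar s_i\mathsf v_i\rangle
 =\hat g^{\varpi_i}\chi_i(\hat g^{-1}\hat v\hat g).
\]
This gives the third sum.

The elements $g$, $\hat g$ and $b$ are products of positive torus elements and factors
$y_j(a)$ with $a\ge0$. Moving a torus element past $y_j(a)$ multiplies $a$ by a
monomial, so (F2) gives positivity. It also shows that $\CF$ does not increase when the
parameters of the factors $y_j$ in $g$ and $\hat g$ are set to zero. What remains
after this is
\[
 \sum_{i\notin J}g^{\alpha_i}\chi_i(v_+)+\chi(n)
 +\sum_{i\notin J^*}\hat g^{-\alpha_i}\chi_i(\hat v)\ \ge\ \varepsilon\,\CF(1,1;c).
 \qquad\Box
\]

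\begin{lem}
Put $\|c\|=\max_k\max(c_k,c_k^{-1})$. There are constants $C,d$ such that
$\|c\|\le C(1+\CF(1,1;c))^d$. Consequently, for each $r$ there are $C',d'$ such that
\begin{equation}\label{decay}
 \int\|c\|^r\,e^{-\varepsilon\CF(1,1;c)}\,\omega\le C'\varepsilon^{-d'},\qquad
 0<\varepsilon\le1 .
\end{equation}
\end{lem}
\pf We have $b=v_+n\,\bw\,\hat v$. Hence
\[
 x_{-i_\ell}(c_\ell^{-1})\cdots x_{-i_1}(c_1^{-1})=b^\iota
 =\hat v^\iota\;\overline{w^{-1}}\;(v_+n)^\iota,\qquad
 \hat v^\iota\in U\cap\bw^{-1}U_-\bw .
\]
Apply Lemma 2.1 to the reversed word and use uniqueness in the Bruhat decomposition.
We find that $v_+n\in U_{\ge0}$, and that each $c_k$ is at most a coordinate of
$\hat v^\iota$. We already know that $u\in U_{\ge0}$ and that $c_k^{-1}\le p_k$.

The three terms of $\CF(1,1;c)$ are nonnegative, so $\chi(v_+n)$ and $\chi(u)$ are at
most $\CF(1,1;c)$. By (F1), the coordinates of any $x\in U_{\ge0}$ are bounded by a
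polynomial in $\chi(x)$. Finally, $v_+$ is a polynomial function of $v_+n$, and
$\hat v$ is a polynomial function of $u$. This proves the first claim. The second
follows from the inequality
$e^{-\varepsilon F}\le C_k\,\varepsilon^{-k}(1+F)^{-k}$, $F\ge0$, with $k$ large. $\Box$

The map $b\mapsto v_+$ identifies the variety $\mathcal X=B_-\cap U\bw U$ with the
Zariski open set $\{v\in U_P^+:v\bw\in B_-U\}$, and $\CF(1,1;\cdot)$ is a regular
function on it. The cell $\{b(c)\}$ is open in $\mathcal X(\IR)$ by Lemma 2.1 and closed
by Lemma 2.3. Hence \emph{the cell is a connected component of $\mathcal X(\IR)$.}

\subsection{The Whittaker vectors of the minimal model}

For $F\in\CV_\la$ and $g\in\CS$ consider the following top form on $\Gamma$:
\[
 \Omega_g(F)=g^{\la-\rho+2\rho_P}\,F(v)\,e^{-\chi_+(gvg^{-1})}\,dv .
\]
The substitution $v\mapsto gvg^{-1}$ has Jacobian $g^{2\rho_P}$, and it turns
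\eqref{min} into $\Lambda_g(F)=\int_\Gamma\Omega_g(F)$. By \eqref{fact},
$v_+=b\,\bw^{-1}(nv_-)^{-1}$. Together with \eqref{jac} this gives
\begin{equation}\label{Om}
 \Omega_g(F)=g^{\rho_P}\,g^{\la-\rho_M}\;p_F\;b^\la\,e^{-\CF(g,1;c)}\,\omega,\qquad
 p_F=p\bigl((nv_-)^{-1}\bigr).
\end{equation}
The function $p_F$ is regular on $\mathcal X$ and Laurent in $c$.

Regard $X\in\fu_P^+$ as a left-invariant vector field on $U_P^+$. For $Y\in\fb_M^-$, let
$\zeta_Y$ be the vector field generating the flow $v\mapsto e^{-sY}ve^{sY}$.

\begin{prop}
We have
\begin{equation}\label{exact}
\begin{aligned}
 \Omega_g(XF)-\chi_+(\Ad_gX)\,\Omega_g(F)&=d\,\bigl(X\lrcorner\,\Omega_g(F)\bigr),\\
 \Omega_g(YF)-\partial_Y\Omega_g(F)&=d\,\bigl(\zeta_Y\lrcorner\,\Omega_g(F)\bigr).
\end{aligned}
\end{equation}
\end{prop}
\pf The right sides are Lie derivatives. The field $X$ preserves $dv$ and sends
$\chi_+(gvg^{-1})$ to the constant $\chi_+(\Ad_gX)$. This gives the first identity.
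The second follows from three observations. On $\Gamma$ we have
$YF=(\la-\rho)(Y)F+\zeta_YF$. The divergence of $\zeta_Y$ is $-2\rho_P(Y)$. And
$\partial_Y+\zeta_Y$ annihilates $\chi_+(gvg^{-1})$. $\Box$

\section{Proof of Theorem 1.1}

Part (i) follows from Lemmas 2.2 and 2.3. These lemmas show more: the integral
\eqref{K} still converges, locally uniformly in $(\la,g,g')$, after any Laurent
polynomial in $c$ is inserted. So we may differentiate under the integral sign.

For (ii), the equations for $\psi_R$ are immediate from its definition. By \eqref{Om}
the integrals \eqref{min} converge, and the case $F=\psi_R$ is \eqref{main}. The fields
$X$ and $\zeta_Y$ have Laurent coefficients in the coordinates $c$. Therefore the
primitives in \eqref{exact} decrease faster than any exponential in the coordinates
$\log c_k$. Stokes' formula now gives \eqref{rules}, and the case $g=1$ gives the
equations for $\psi_L$.

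For (iii), write $n=n_1n_2$ with $n_k\in U_{M_k}$. We claim that
\begin{equation}\label{xi}
 \xi=v_+\,n_2\,m_2\,m_1^{-1}=b\,\bw^{-1}v_-^{-1}n_1^{-1}m_1^{-1}m_2,\qquad
 c\in\IR_{>0}^\ell,\quad m_k\in U_{M_k,>0},
\end{equation}
is a bijective parametrization of $\CC$. By (F3), the positive cells of $M_1$ and $M_2$
are parametrized by $m_1$ and $m_2$ through
\[
 b_1=a_1\bw_1m_1,\qquad b_2=m_2\bw_2a_2,\qquad a_k\in U_{M_k}.
\]
Lengths add in the factorization $w_0=w_1\cdot w\cdot(w^{-1}w_2w)$. Hence
$b_1\,b\,(\bw^{-1}b_2\bw)$ runs bijectively over the positive cell of $w_0$. Now
\[
 b_1b\,\bw^{-1}b_2\bw=b_1\xi\;m_1n_1\,(m_2^{-1}v_-m_2)\,\bw_2a_2\bw
 \ \in\ b_1\xi\,\bw_2N_-\bw=u_1\bw_0U,
\]
where $u_1=b_1\xi\bw_1^{-1}=a_1\bw_1(m_1\xi)\bw_1^{-1}$. Since
$m_1\xi\in U_P^+U_{M_2}$, we have $u_1\in U$. By (F3), $u_1$ runs bijectively over
$U_{>0}$. As $B_-\xi=B_-u_1\bw_1$, the claim follows.

The element $n_2$ depends only on $c$, so \eqref{jac} gives
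$d\xi=b^\rho\,\omega\,dm_1\,dm_2$. The two expressions in \eqref{xi} give
\begin{align*}
 \xi\,(tg_1)^{-1}&=(t\tilde g_1)^{-1}\cdot
 \bigl[(t\tilde g_1)v_+(t\tilde g_1)^{-1}\,n_2m_2\bigr]\cdot\tilde m_1^{-1},\\
 \xi\,g_2&=b\,(\bw^{-1}\tilde g_2\bw)\cdot\bw^{-1}\cdot
 \bigl[\tilde g_2^{-1}v_-^{-1}\tilde g_2\,n_1^{-1}m_1^{-1}\bigr]\cdot\tilde m_2 .
\end{align*}
These factorizations have the shape required in \eqref{gg}. So the integrand of
\eqref{pair} is
\[
 \varphi_1(\tilde m_1)\,\varphi_2(\tilde m_2)\,e^{-\chi(m_1m_2)}\,
 (t\tilde g_1)^{\la+\rho}\,\tilde g_2^{\,w(\la-\rho)}\;
 b^\la e^{-\CF(t\tilde g_1,\tilde g_2;c)}\,\omega\,dm_1\,dm_2 .
\]
Integrating over $c$ gives \eqref{main2}. If $g=t$, then $\tilde m_k=m_k$,
$\tilde g_k=1$, $t^{\rho}=t^{\rho_P}$ and $t^{\rho_M}=1$. This gives the last
assertion. $\Box$

\section{Proof of Proposition 1.1 and Theorem 1.2}

The set $U_P^+B_M^-N_-$ is open in $G$. Consider functions on it that transform by
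$e^{\chi_+}$ under $U_P^+$ on the left and by $e^{\chi_-}$ under $N_-$ on the right. Up
to conjugation by $g^{\rho_P}$, the operator $\CH_C$ is the action of $C$ on such
functions. Hence the $\CH_C$ commute. The eigenvalue equation is obtained by applying
\eqref{rules} to $\Lambda_g(C\psi_R)=C(\la)\Lambda_g(\psi_R)$. This proves Proposition 1.1.

For a subalgebra $\mathfrak a\subset\fu_M$ put
$\mathfrak a^\chi=\{X-\chi(X):X\in\mathfrak a\}$. Kostant's theorem
\cite[Sections 2 and 3]{Ko} says that $\CZ(\fm)$ maps isomorphically onto the space of
vectors in $\CU(\fm)/\CU(\fm)\fu_M^\chi$ that are killed by $\fu_M^\chi$. So for each
$y\in\CU(\fm)$ commuting with $\fu_M$ there is a unique $\kappa(y)\in\CZ(\fm)$ with
$y-\kappa(y)\in\CU(\fm)\fu_M^\chi$.

\begin{lem}
We have $\deg\kappa(y)\le\deg y$ for the Poincar\'e--Birkhoff--Witt degree. For every
splitting $J=J_1\sqcup J_2$,
\[
 y-\kappa(y)\in\fu_{M_2}^\chi\,\CU(\fm)+\CU(\fm)\,\fu_{M_1}^\chi .
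\]
\end{lem}
\pf The right-handed version of Kostant's theorem gives $\kappa'(y)\in\CZ(\fm)$ with
$y-\kappa'(y)\in\fu_M^\chi\CU(\fm)$. Let $\fm$ act on $C^\infty(U_M(\IR))$ as on the big
cell of the principal series with parameter $\nu$. Then $\fu_M$ acts by left-invariant
vector fields. Hence $y$ acts by a right-invariant differential operator $D_\nu$, which
is polynomial in $\nu$ of degree at most $\deg y$. For such an operator and for any
compactly supported $\phi$,
\[
 D_\nu e^\chi=\chi(D_\nu)\,e^\chi,\qquad
 \int(D_\nu\phi)\,e^{-\chi}=\chi(D_\nu)\int\phi\,e^{-\chi}.
\]
By the first identity $\kappa(y)$ acts by the scalar $\chi(D_\nu)$. By the second, so
does $\kappa'(y)$. The Harish-Chandra isomorphism now gives $\kappa=\kappa'$ and the
degree bound.

The centralizer of $\fu_M$ in $\CU(\fm)$ is spanned over $\CU(\fz)$ by products $y_1y_2$,
where $y_k\in\CU(\fm_k)$ commutes with $\fu_{M_k}$. For these we have
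$\kappa(y_1y_2)=\kappa(y_1)\kappa(y_2)$ and
\[
 y_1y_2-\kappa(y_1)\kappa(y_2)
 =\bigl(y_2-\kappa(y_2)\bigr)\kappa(y_1)+y_2\bigl(y_1-\kappa(y_1)\bigr).
\]
It remains to apply the equality $\kappa=\kappa'$ to $\fm_2$. $\Box$

\noindent{\bf 4.1. The module $\CT$.} Define a map $\pr$ from
$\CU(\fg)=\CU(\fu_P^+)\,\CU(\fm)\,\CU(\fu_P^-)$ to $R\otimes\CU(\fm)$ by
$\pr(aya')=\chi_q(a)\chi_-(a')\,y$. It identifies $\CN$ with
$R\otimes\CU(\fm)/\CU(\fm)\fu_M^\chi$, so $\CT$ embeds in $\CN$. The characters $\chi_q$
and $\chi_-$ vanish on $[\fu_M,\fu_P^+]$ and $[\fu_M,\fu_P^-]$ respectively, so $\pr$
commutes with $\operatorname{ad}\fu_M$. Thus $C\in\CZ(\fg)$ sends $z\in\CZ(\fm)$ to
\begin{equation}\label{act}
 C\cdot z=\kappa\bigl(\pr(zC)\bigr)\in\CT .
\end{equation}
Stability of $\CT$ under $\nabla_H$ is clear.

Let $C_M\in\CZ(\fm)$ be defined by $C-C_M\in\fu_P^+\CU(\fg)$. Then
$zC-zC_M\in\fu_P^+\CU(\fg)$. By Lemma 4.1, the difference $C\cdot z-C_Mz$ has degree less
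than $\deg C+\deg z$, and it vanishes at $q=0$. Identify $\CZ(\fm)$ with
$\Sym(\ft)^{W_M}$ by the Harish-Chandra isomorphism shifted by $\rho_P$. Then $C_M$
becomes the polynomial $C(\la)$, and $H-\rho_P(H)$ becomes $H$.

The ring $\Sym(\ft)^{W_M}$ is free over $\Sym(\ft)^W$ of rank $k=|W/W_M|$. Choose a
homogeneous basis $z_1,\dots,z_k$. Passing to associated graded modules, we see that it is
a basis of $\CT$ over $R\otimes\CZ(\fg)$. At $q=0$ the module
$\CT\otimes_{\CZ(\fg)}\IC[\la]$ becomes the graded ring
$\Sym(\ft)^{W_M}\otimes_{\Sym(\ft)^W}\IC[\la]$, and $\nabla_H$ becomes multiplication
by $H$.

\noindent{\bf 4.2. Proof of (i).} Let $\CG$ be the Gauss--Manin system of the integrand
$(tb)^\la e^{-\CF(t,1;\cdot)}$. It is the quotient of
$\Omega^\ell(\mathcal X)\otimes\IC[\la][q^{\pm1}]$ by the image of the differential twisted
by this integrand. The logarithmic form $\omega=b^{-\rho}dv_+$ vanishes nowhere on
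$\mathcal X$ and is Rietsch's volume form; see \cite{LT}. We use the following result of
Chow \cite[Theorem 1.2]{C1}, specialized at $\hbar=-1$:

\emph{There is a $\IC[\la][q^{\pm1}]$-linear isomorphism of D-modules $\CG\to\CQ$ that sends
$[\omega]$ to $1$.}

Send $y\in\CU(\fg)$ to $[p_{y\psi_R}\,\omega]\in\CG$, where $\psi_R$ is the vector of the
minimal model. This class depends polynomially on $\la$. The fields $X$ and $\zeta_Y$ are
regular on $\mathcal X$. By the first identity in \eqref{exact} the map factors through
$\CN$. By the second it intertwines the connections. It turns the action of $C$ into
multiplication by $C(\la)$. Composing with Chow's isomorphism, we obtain a morphism
$\Theta:\CD_P\to\CQ$ with $\Theta(1)=1$.

Let $\delta\in\IC[\la][q^{\pm1}]$ be the determinant of $\Theta$ with respect to the basis
$z_j$ and the Schubert basis. We show that $\delta$ is a nonzero constant. Choose $H\in\fz$
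whose stabilizer in $W$ is $W_M$. Let $\delta_1,\delta_2\in\IC[\la][q]$ be the determinants
of the vectors $1,\nabla_H1,\dots,\nabla_H^{k-1}1$ in $\CD_P$ and in $\CQ$ respectively. Then
$\delta_2=\delta\,\delta_1$.

At $q=0$, in both modules, $\nabla_H$ is multiplication by a homogeneous element of degree
one which has $k$ distinct eigenvalues for generic $\la$. The two bases have the same
degrees, by Borel's presentation of the cohomology of $G^\vee/P^\vee$. Therefore
$\delta_1|_{q=0}$ and $\delta_2|_{q=0}$ are nonzero homogeneous polynomials in $\la$ of the
same degree. In particular $\delta\ne0$.

For fixed $\la$, the determinant of a morphism of connections on the complex torus vanishes
everywhere or nowhere. So it is a monomial in $q$. Hence $\delta=\delta_0(\la)\,q^{\mathbf e}$
for one exponent $\mathbf e$. Both $\delta_1$ and $\delta_2$ are polynomials in $q$ with nonzero
constant term, which forces $\mathbf e=0$. Comparing degrees at $q=0$ then shows that
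$\delta_0$ is constant. Thus $\Theta$ is an isomorphism.

\noindent{\bf 4.3. Proof of (ii).} Fix $\la$. By the Poincar\'e pairing, the functions
$\int s(q)$ are the values $\sigma(1)$ of D-module maps $\sigma$ from $\CQ|_\la$ to
$C^\infty(Z)$.

Given any data satisfying \eqref{weq} and \eqref{rules}, put
$\sigma(z)(t)=t^{-\rho_P}\Lambda_t(z\psi_R)$ for $z\in\CZ(\fm)$. The first rule in
\eqref{rules} says that $\sigma$ intertwines $\nabla_H$ with $\partial_H$. The second rule, the
equations for $\psi_R$ and Lemma 4.1 give
\[
 C(\la)\,\Lambda_t(z\psi_R)=\Lambda_t\bigl(\pr(zC)\,\psi_R\bigr)
 =\Lambda_t\bigl(\kappa(\pr(zC))\,\psi_R\bigr).
\]
By \eqref{act}, $\sigma$ is a D-module map on $\CD_P|_\la\simeq\CQ|_\la$, and $\sigma(1)$ is the
specialized Whittaker function.

Conversely, let $\sigma$ be a D-module map on $\CQ|_\la\simeq\CG|_\la$. For $F\in\CV_\la$ put
$\Lambda_t(F)=t^{\rho_P}\sigma([p_F\,\omega])(t)$. By \eqref{exact} these functionals satisfy
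\eqref{rules} on $Z$ with $J_1=J$. Together with the vector $\psi_R$ of the minimal model they
give the specialized function $\sigma(1)$. $\Box$

\section{Proof of Theorem 1.3 and Corollary 1.1}

Let $\mu_a$ be the probability measure $e^{-f_M}\omega_M/\Phi_M(a)$ on the cell
$X_a=\{ab_M\}\subset\CS$.

\begin{lem}
For every neighbourhood $O$ of the identity and every $r\ge0$,
\[
 \int_{g\notin O}e^{r|\log\gamma(g)|}\,d\mu_a\longrightarrow0\qquad\text{as }a\to\infty .
\]
\end{lem}
\pf Only $[M,M]$ is involved, so we may assume $M=G$ and drop the subscript. By Lemmas 2.2 and
2.3, $f$ is convex and proper on $X_a$ in the coordinates $\log c$. Put
\[
 D_a(E)=\{g\in X_a:\ f(g)\le\min\nolimits_{X_a}f+E\}.
\]

\emph{Step 1. If $a_\nu\to\infty$, $g_\nu\in D_{a_\nu}(E)$ and $g_\nu\to g$, then $g=1$.}
Write $g=u_1h\bar\sigma u_2$ in the real Bruhat decomposition. We first show that
\begin{equation}\label{rel}
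 \chi(\Ad_{h\bar\sigma}X)=\chi(X)\qquad\text{for all real }
 X\in\fu\cap\Ad_{\bar\sigma}^{-1}\fu .
\end{equation}
If this fails, rescale $X$ so that $\chi(\Ad_{h\bar\sigma}X)-\chi(X)=-E-1$. Put
$X_1=\Ad_{u_1h\bar\sigma}X$ and $X_2=-\Ad_{u_2}^{-1}X$. Both lie in $\fu$, and
$e^{sX_1}ge^{sX_2}=g$. The point $g$ lies in $B_-$, and $B_-U$ is open. So for large $\nu$ and
$0\le s\le1$ we can write
\[
 e^{sX_1}g_\nu e^{sX_2}=g_\nu(s)\,\epsilon_\nu(s),\qquad g_\nu(s)\in B_-,\quad\epsilon_\nu(s)\in U,
\]
with $\epsilon_\nu(s)\to1$ uniformly in $s$. The path $g_\nu(s)$ starts at $g_\nu$ and consists
of real points of $B_-\cap Ua_\nu\bw_0U$. Hence it stays in the connected component
$X_{a_\nu}$. But
\[
 f(g_\nu(1))=f(g_\nu)-E-1-\chi(\epsilon_\nu(1)),
\]
which for large $\nu$ is less than the minimum of $f$ on $X_{a_\nu}$. This proves \eqref{rel}.

We continue with the classical argument for Bruhat cells that support Bessel functions. Let
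$I_0=\{j:\sigma\alpha_j>0\}$, and let $w'$ be the longest element of the parabolic subgroup of
$W$ defined by $I_0$. By \eqref{rel} with $X=e_j$, the root $\sigma\alpha_j$ is simple for
every $j\in I_0$. For $j\in I_0$ we have $\sigma w'\alpha_j<0$. For $j\notin I_0$, the root
$\sigma w'\alpha_j$ differs from the negative root $\sigma\alpha_j$ by a combination of the simple
roots $\sigma\alpha_i$, $i\in I_0$. Since $\sigma\alpha_j$ is not in their span, $\sigma w'\alpha_j$
is negative too. Thus $\sigma=w_0w'$.

If some $j$ lay outside $I_0$, then $\sigma\varpi_j=w_0\varpi_j$, and so
$\Delta_{w_0\varpi_j,\varpi_j}(g)\ne0$. However,
$\Delta_{w_0\varpi_j,\varpi_j}(g_\nu)=a_\nu^{-\varpi_{j^*}}\to0$. Hence $I_0=I$ and $\sigma=1$. It
follows that $g=h$, and $h\in T_{>0}$ because $G_{\ge0}$ is closed. Now \eqref{rel} gives
$h^{\alpha_j}=1$ for all $j$, so $g=1$.

\emph{Step 2. A minimum point $g_a$ of $f$ on $X_a$ is unipotent, and $g_a\to1$.}
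For small $s$ write $x_j(s)g_a=g(s)\epsilon(s)$, with $g(s)\in X_a$ and $\epsilon(s)\in U$. The
derivative $\epsilon'(0)$ is the $\fu$-component of $\Ad_{g_a}^{-1}e_j$, which is
$g_a^{-\alpha_j}e_j$. So the derivative of $f(g(s))$ at $0$ is $1-g_a^{-\alpha_j}$. It vanishes
for every $j$, hence $\gamma(g_a)=1$.

For $y\in U_-\cap G_{\ge0}$, let $|y|$ be the sum of the parameters in any expression of $y$ as a
product of factors $y_j(\cdot)$. Conjugation by $s^{\rho^\vee}$ maps $X_a$ onto
$X_{as^{2\rho^\vee}}$, multiplies $f$ by $s$, and divides $|y|$ by $s$. Suppose that
$|g_{a_\nu}|\ge\eta>0$ along a sequence $a_\nu\to\infty$. Conjugating with suitable $s_\nu\ge1$,
we may assume $|g_{a_\nu}|=\eta$, and still $a_\nu\to\infty$. By (F1) the set $\{|y|=\eta\}$ is
compact, and it does not contain $1$. This contradicts Step 1.

\emph{Step 3.} The set $D_a(E)$ is connected and contains $g_a$, which tends to $1$. By Step 1,
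for large $a$ it misses any given small sphere around $1$. So $D_a(E)$ shrinks to $1$ for each
fixed $E$.

Place the origin of the coordinates $\log c$ at $g_a$. Convexity gives $D_a(k)\subset k\,D_a(1)$
for $k\ge1$, and $\log\gamma$ is linear in these coordinates. Therefore, once $a$ is large,
$r|\log\gamma|\le k/2$ on $D_a(k)$ for all $k\ge1$. Comparing volumes with $D_a(1)$ gives
\[
 \mu_a\bigl(D_a(k+1)\setminus D_a(k)\bigr)\le e^{1-k}(k+1)^{\dim U}.
\]
So for every integer $E\ge1$, the upper limit of the integral in the lemma is at most
$\sum_{k\ge E}e^{1-k}(k+1)^{\dim U}e^{(k+1)/2}$. This tends to $0$ as $E\to\infty$. $\Box$

\noindent{\bf 5.1. Proof of Theorem 1.3.} Concatenate reduced words for $w_0^M$ and $w$. The
positive cell of $w_0$ then consists of the products $b_Mb$, with measure $\omega_M\,\omega$.
Write $g=ab_M=u_1a\bw_0^Mu_2$ with $u_1,u_2\in U_M$, and write $b=v_+\bw u$. Then
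\[
 tg\,b=(tg)v_+(tg)^{-1}\,u_1\cdot ta\,\bw_0\cdot(\bw^{-1}u_2\bw)\,u .
\]
Hence $f(tgb)=f_M(g)+\CF(tg,1;c)$. Integrating over $c$ and using \eqref{main} proves (i).

By (i), the ratio in (ii) is the mean value of $g^{\rho_M}\Psi^P_\la(tg)$ with respect to $\mu_a$.
This function is continuous in $(g,t,\la)$. By Lemma 2.2 and \eqref{decay} it is bounded by
$Ce^{r|\log\gamma(g)|}$, locally uniformly in $(t,\la)$. Lemma 5.1 now gives (ii).

For (iii), write $h=ta$. Then $t^{\varpi_i}=e^{\theta_i}$ for $i\notin J$, and
$a^{\varpi_j}=e^{\theta_j}t^{-\varpi_j}$ for $j\in J$. So if interior points tend to a point of the
face indexed by $J$, then $t$ converges and $a\to\infty$. By (ii), applied to $\la$ and to $0$,
the ratio has the stated limit; note that $\Psi_0^P>0$. A continuous function on a dense subset of
a metrizable space that has a limit at every point extends continuously. $\Box$

\noindent{\bf 5.2. Proof of Corollary 1.1.} For $P=B$, formula \eqref{graph} is Givental's
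integral; see \cite{GKLO} and \cite[Section 6]{La}. Apply it at the point $ta$, where
$a=s^{2\rho_M^\vee}$. On the $p$-th triangle, with apex $(k,l)$, substitute
\[
 x_{ij}=\tau_p+(i+j-k-l)\log s+\eta_{ij},\qquad\eta_{ii}=0 .
\]
The terms with $\log s$ cancel in every $\Sigma_r$. The arrows inside the triangles contribute
$s\,f_0(\eta)$, where $f_0$ is strictly convex and proper, and
$\Phi_M(a)=\int e^{-sf_0}d\eta$. An arrow that leaves a triangle at $(i,l)$ acquires the factor
$s^{k-i}$. An arrow that enters it at $(k,j)$ acquires the factor $s^{j-l}$. These factors equal
$1$ at the apex and tend to $0$ otherwise.

Let $\Xi_s(\eta)$ be the integral over the free variables, so that
$\Psi^B_\la(ta)=\int e^{-sf_0}\,\Xi_s\,d\eta$. Every free vertex lies on a directed path that
joins two apexes through free vertices. Hence
\[
 |x_{ij}|\le C\bigl(1+|\eta|+\log(1+F)\bigr)
\]
for each free vertex, where $F$ is the sum of the terms for the arrows retained in \eqref{graph}.
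It follows that $|\Xi_s(\eta)|\le Ce^{r|\eta|}$ for some $C,r$, and that $\Xi_s$ converges locally
uniformly to the integral $\Xi_\infty$ in which the other arrows are omitted. By Laplace's method,
$\Psi^B_\la(ta)/\Phi_M(a)\to\Xi_\infty(\eta^*)$, where $\eta^*$ is the unique minimum point of $f_0$.

On each triangle, $f_0$ is invariant under $\eta_{ij}\mapsto-\eta_{k+l-j,\,k+l-i}$. So $\eta^*$ has
zero sum along every row $j-i=\text{const}$ of every triangle, and in particular it vanishes at the
apexes. Thus $\Xi_\infty(\eta^*)$ is the right side of \eqref{graph}. By Theorem 1.3(ii) the limit is
$\Psi^P_\la(t)$. $\Box$

\begin{thebibliography}{BCFKvS}\small

\bibitem[BCFKvS]{BCFKvS} V. Batyrev, I. Ciocan-Fontanine, B. Kim, D. van Straten,
\emph{Mirror symmetry and toric degenerations of partial flag manifolds}, Acta Math. 184 (2000).

\bibitem[BK]{BK} A. Berenstein, D. Kazhdan, \emph{Geometric and unipotent crystals II},
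Contemp. Math. 433 (2007).

\bibitem[BZ]{BZ} A. Berenstein, A. Zelevinsky, \emph{Tensor product multiplicities, canonical
bases and totally positive varieties}, Invent. Math. 143 (2001).

\bibitem[Br]{Br} A. Braverman, \emph{Instanton counting via affine Lie algebras I},
arXiv:math/0401409.

\bibitem[BFFR]{BFFR} A. Braverman, B. Feigin, M. Finkelberg, L. Rybnikov, \emph{A finite analog
of the AGT relation I}, Comm. Math. Phys. 308 (2011).

\bibitem[Chh]{Chh} R. Chhaibi, \emph{Whittaker processes and Landau--Ginzburg potentials for flag
manifolds}, arXiv:1504.07321.

\bibitem[C1]{C1} C. H. Chow, \emph{The $D_\hbar$-module mirror conjecture for flag varieties},
arXiv:2311.15523.

\bibitem[C2]{C2} C. H. Chow, \emph{Gamma conjecture I for flag varieties}, arXiv:2501.13221.

\bibitem[GKLO]{GKLO} A. Gerasimov, S. Kharchev, D. Lebedev, S. Oblezin, \emph{On a
Gauss--Givental representation of quantum Toda chain wave function}, Int. Math. Res. Not. (2006).

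\bibitem[GLO1]{GLO1} A. Gerasimov, D. Lebedev, S. Oblezin, \emph{New integral representations of
Whittaker functions for classical Lie groups}, arXiv:0705.2886.

\bibitem[GLO2]{GLO2} A. Gerasimov, D. Lebedev, S. Oblezin, \emph{Parabolic Whittaker functions and
topological field theories I}, arXiv:1002.2622.

\bibitem[GLO3]{GLO3} A. Gerasimov, D. Lebedev, S. Oblezin, \emph{On a matrix element representation
of the GKZ hypergeometric functions}, arXiv:2209.02516.

\bibitem[Gi]{Gi} A. Givental, \emph{Stationary phase integrals, quantum Toda lattices, flag
manifolds and the mirror conjecture}, Amer. Math. Soc. Transl. Ser. 2, 180 (1997).

\bibitem[Ki]{Ki} B. Kim, \emph{Quantum cohomology of flag manifolds $G/B$ and quantum Toda
lattices}, Ann. of Math. 149 (1999).

\bibitem[Ko]{Ko} B. Kostant, \emph{On Whittaker vectors and representation theory},
Invent. Math. 48 (1978).

\bibitem[La]{La} T. Lam, \emph{Whittaker functions, geometric crystals, and quantum Schubert
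calculus}, arXiv:1308.5451.

\bibitem[LT]{LT} T. Lam, N. Templier, \emph{The mirror conjecture for minuscule flag varieties},
arXiv:1705.00758.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Total positivity in reductive groups}, Progr. Math. 123 (1994).

\bibitem[MR]{MR} B. R. Marsh, K. Rietsch, \emph{The B-model connection and mirror symmetry for
Grassmannians}, Adv. Math. 366 (2020).

\bibitem[O1]{O1} S. Oblezin, \emph{On parabolic Whittaker functions}, arXiv:1011.4250.

\bibitem[O2]{O2} S. Oblezin, \emph{On parabolic Whittaker functions II}, arXiv:1107.2998.

\bibitem[R1]{R1} K. Rietsch, \emph{A mirror symmetric construction of $qH^*_T(G/P)_{(q)}$},
Adv. Math. 217 (2008).

\bibitem[R2]{R2} K. Rietsch, \emph{A mirror symmetric solution to the quantum Toda lattice},
arXiv:0705.3202.

\bibitem[R3]{R3} K. Rietsch, \emph{A mirror construction for the totally nonnegative part of the
Peterson variety}, arXiv:math/0604170.

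\end{thebibliography}

\end{document}
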